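\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Wald}{\mathrm{Wald}}
\newcommand{\id}{\mathrm{id}}
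\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[A short proof of the non-manifold part]{The equivariant parametrized $h$-cobordism theorem: a short proof of the non-manifold part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact smooth $G$-manifold $M$, Malkiewich and Merling constructed a map from $\Sigma^\infty_G M_+$ to the equivariant $A$-theory spectrum $\bA_G(M)$, and described the fixed points of its fiber by stable $h$-cobordism spaces. We give a short proof of their theorem. The map is adjoint to a map of $G$-spaces that regards a singular simplex as a retractive space. Its compatibility with the tom Dieck splittings comes down to trivializing a covering space over a simplex.
\end{abstract}

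\maketitle
\tableofcontents

\section{Introduction}

Waldhausen's algebraic $K$-theory of spaces \cite{Wal} does for families of $h$-cobordisms what the Whitehead group does for a single one. The precise statement is the stable parametrized $h$-cobordism theorem of Waldhausen, Jahren and Rognes \cite{WJR}. It identifies the stable $h$-cobordism space $\cH^\infty(M)$ of a compact smooth manifold with the infinite loop space of the fiber of the unit map $\Sigma^\infty M_+\to\bA(M)$.

For a finite group $G$ and a $G$-space $X$, Malkiewich and Merling defined a genuine $G$-spectrum $\bA_G(X)$ whose $H$-fixed points are the $K$-theory of retractive $H$-spaces over $X$ \cite{MM19}. The equivariant version of the $h$-cobordism theorem was then established in two parts. The manifold part, due to Goodwillie, Igusa, Malkiewich and Merling \cite{GIMM1,GIMM2}, splits the stable space of equivariant $h$-cobordisms into nonequivariant pieces. The non-manifold part \cite{MM22} finds the same pieces in equivariant $A$-theory, and it is this part that we reprove. We write $(K)\le H$ for a choice of one subgroup $K$ from each conjugacy class in $H$, and $WK$ for $N_HK/K$.

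\begin{mainthm}[Malkiewich--Merling]
There is a map of $G$-spectra $\eta\colon\Sigma^\infty_GX_+\to\bA_G(X)$, natural in the $G$-space $X$, and for each $H\le G$ a natural homotopy commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix@C=3.5em{
\bigvee_{(K)\le H}\Sigma^\infty (X^K_{hWK})_+ \ar[r]^-{\tau}_-{\simeq}\ar[d] & (\Sigma^\infty_GX_+)^H\ar[d]^{\eta^H}\\
\bigvee_{(K)\le H}\bA(X^K_{hWK})\ar[r]^-{\sigma}_-{\simeq} & \bA_G(X)^H
}}
\end{equation}
whose left side is the sum of the nonequivariant unit maps. For a compact smooth $G$-manifold $M$, the resulting fiber sequence of $G$-spectra
\[ \bH_G(M)\longrightarrow\Sigma^\infty_GM_+\longrightarrow\bA_G(M) \]
satisfies, for every $H\le G$,
\[ \Omega^\infty\bH_G(M)^H\simeq\prod_{(K)\le H}\cH^\infty(M^K_{hWK}). \]
\end{mainthm}

In \cite{MM22} the map is induced by the inclusion of the ``homotopy discrete'' retractive spaces, and most of the effort goes into showing that their $K$-theory is $\Sigma^\infty_GX_+$ as a spectral Mackey functor. That argument uses the multiplicative comparison of Segal and Waldhausen $K$-theory \cite{BO}, equivariant assembly maps, a strictification theorem for pseudo linear maps, and a long coherence calculation. The homotopy types of the fixed points and the square \eqref{square} are imported from work of Badzioch and Dorabia\l a \cite{BD}.

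Our proof uses none of these steps, because it never builds a second model of $\Sigma^\infty_GX_+$. By adjunction, $\eta$ is the same thing as a map of $G$-spaces $X\to\Omega^\infty_G\bA_G(X)$, which has to respect restrictions but is subject to no condition involving transfers. We define it by sending a simplex $\Delta^n\to X^H$ to the retractive $H$-space $X\sqcup\Delta^n$. We also direct both splittings \emph{into} the fixed points, so that \eqref{square} can be tested on simplices of $X^K_{hWK}$. Both routes around the square send such a simplex to $X\sqcup(H/K\times\Delta^n)$.

The supporting ideas have earlier sources. Raptis and Steimle describe the nonequivariant unit map through singular simplices \cite[\S3.4]{RS}. Barwick \cite{Bar} builds spectral Mackey functors from adjoint functors, applies this to $A$-theory, and derives the tom Dieck splitting from spans. The splitting of $\bA_G(X)^H$ is due to Rognes (unpublished) and to Badzioch and Dorabia\l a \cite{BD}; we include the additivity argument for it in order to have the explicit map $\sigma$. Hilman and Ramzi \cite{HR} construct a unit map, and a retraction of it, for another version of equivariant $A$-theory, which they do not claim agrees with $\bA_G(X)$. We work with the $G$-spectrum of \cite{MM19} and use no result of \cite{MM22} or \cite{BD}.

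Section~\ref{sec:mackey} recalls spectral Mackey functors and the splitting $\tau$. Section~\ref{sec:map} reviews $\bA_G(X)$ and constructs $\eta$. Section~\ref{sec:fiber} establishes \eqref{square} and identifies the fiber. Lemma~\ref{modules} and Proposition~\ref{same} serve only to match our conventions with those of \cite{MM19,MM22}, and can be skipped on a first reading.

\subsection*{Conventions}
Spaces are compactly generated weak Hausdorff. Homotopy coherent diagrams are treated as functors of $\infty$-categories. In particular, Waldhausen categories, exact functors and natural isomorphisms form a $(2,1)$-category $\Wald$, on which $K$-theory is a functor $\bK\colon\Wald\to\Sp$ equipped with a natural map $|w\cC|\to\Omega^\infty\bK\cC$. We use two theorems of Waldhausen.
\begin{itemize}
\item \emph{Additivity} \cite[1.3.2, 1.4.2]. A cofibration sequence of exact functors $F'\to F\to F''$ gives a homotopy $F\simeq F'\vee F''$ on $K$-theory.
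\item \emph{Approximation} \cite[1.6.7]. An exact functor $F$ induces an equivalence on $K$-theory if it reflects weak equivalences, and every map $FY\to Y''$ is the image of a cofibration $Y\to Y'$ followed by a weak equivalence $FY'\to Y''$.
\end{itemize}
The second theorem assumes the saturation and cylinder axioms. These hold for our categories of retractive spaces, using the mapping cylinder relative to the base.

\section{Spectral Mackey functors as functors on spans}\label{sec:mackey}

Let $\Span$ be the $(2,1)$-category of finite $G$-sets, spans $T\xleftarrow{p}S\xrightarrow{q}U$, and isomorphisms of spans. A \emph{$G$-spectrum}, or spectral Mackey functor, is a functor $E\colon\Span\to\Sp$ that takes finite disjoint unions to products. We write $q_!p^*$ for the action of a span and $E^H$ for $E(G/H)$. Limits and colimits of $G$-spectra are computed objectwise.

By Elmendorf's theorem we may view a $G$-space $X$ as the presheaf $O\mapsto\Map_G(O,X)$ on the orbit category. The restrictions $p^*$ make $O\mapsto\Omega^\infty E(O)$ into a $G$-space $\Omega^\infty_GE$, and $\Sigma^\infty_G(-)_+$ is the left adjoint of $\Omega^\infty_G$. By the Yoneda lemma, for a finite $G$-set $U$ we have
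\begin{equation}\label{representable}
(\Sigma^\infty_GU_+)(T)\simeq\Span(U,T)^{\mathrm{gp}},
\end{equation}
the connective spectrum obtained by group completing under disjoint union. These definitions agree with the classical ones: spectral Mackey functors are equivalent to orthogonal $G$-spectra \cite{GM}, by an equivalence that preserves suspension spectra and therefore fixed points \cite[Theorem A.1]{CMNN}.

\subsection{The tom Dieck splitting}
Let $K\le H$ and $W=WK$. The group $W$ acts on $G/K$ by
\[ w\cdot gK=gw^{-1}K, \]
and this identifies it with the group of automorphisms of $G/K$ that commute with the projection $q\colon G/K\to G/H$. So for any functor $E$ from $\Span$ to spaces, $q_!$ induces a map
\[ \tr\colon E(G/K)_{hW}\longrightarrow E(G/H), \]
natural in $E$. Since $w_!=(w^{-1})^*$, the action of $W$ here is the one given by the restriction maps. Taking $E=\Omega^\infty\circ\Sigma^\infty_GX_+$, we define $\tau_K$ to be the adjoint of
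\[ X^K_{hW}\longrightarrow E(G/K)_{hW}\xrightarrow{\ \tr\ }\Omega^\infty(\Sigma^\infty_GX_+)^H. \]

\begin{lem}[tom Dieck]\label{tomdieck}
The sum $\tau$ of the maps $\tau_K$ over $(K)\le H$ is an equivalence.
\end{lem}

\begin{proof}
Source and target preserve homotopy colimits in $X$, so we may assume that $X$ is an orbit. Under \eqref{representable}, $\tau_K$ sends $x\in X^K$ to the span $X\xleftarrow{x}G/K\to G/H$. This identifies $\coprod_{(K)}X^K_{hWK}$ with the groupoid of spans from $X$ to $G/H$ whose middle term is an orbit. By orbit decomposition, $\Span(X,G/H)$ is the free symmetric monoidal groupoid on this one. Now apply the Barratt--Priddy--Quillen theorem $\big(\coprod_nY^n_{h\Sigma_n}\big)^{\mathrm{gp}}\simeq\Sigma^\infty Y_+$ \cite[\S3]{Seg}.
\end{proof}

\subsection{Modules over the spectral Burnside category}
In \cite[\S4]{MM19}, spectral Mackey functors are presented as follows. Let $\cS(U,T)$ be the Waldhausen category of finite retractive $G$-sets over $U\times T$, with injections as cofibrations and isomorphisms as weak equivalences. A strictly associative model for the composition of spans makes $\cB(U,T)=\bK\cS(U,T)$ into a category enriched in symmetric spectra, and one considers its modules. Only orbits are used as objects in \cite{MM19}, but the definitions apply verbatim to all finite $G$-sets. This does not change the homotopy theory of modules, since each free module $\cB(U,-)$ is a finite sum of free modules on orbits.

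Level zero of $\cB(U,T)$ is $|w\cS(U,T)|\simeq\Span(U,T)$. A $\cB$-module $N$ therefore restricts to a functor $\rho N\colon\Span\to\Sp$. If $N=\bK\cM$ for an $\cS$-module $\cM$ in Waldhausen categories, then by construction $\rho N$ is the composite of $\cM\colon\Span\to\Wald$ with $\bK$.

\begin{lem}\label{modules}
The functor $\rho$ is an equivalence from the $\infty$-category of $\cB$-modules to that of $G$-spectra.
\end{lem}

\begin{proof}
The functor $\rho$ preserves limits and colimits and detects equivalences. It takes the free modules, and hence all modules, to $G$-spectra. Its left adjoint takes the generators $\Sigma^\infty_GU_+$ to $\cB(U,-)$. So it suffices to check that the unit $\Sigma^\infty_GU_+\to\rho\cB(U,-)$ is an equivalence, that is, that $\Span(U,T)\to\Omega|wS_\bullet\cS(U,T)|$ is a group completion. A filtered finite $G$-set over $U\times T$ amounts to the list of its successive complements, so $wS_n\cS(U,T)\simeq\Span(U,T)^n$. Thus $wS_\bullet\cS(U,T)$ is the bar construction on $\Span(U,T)$, whose loop space is the group completion \cite{Seg}.
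\end{proof}

\section{\texorpdfstring{The unit map $\Sigma^\infty_GX_+\to\bA_G(X)$}{The unit map}}\label{sec:map}

\subsection{\texorpdfstring{Review of $\bA_G(X)$}{Review of equivariant A-theory}}
For a $G$-space $Z$, let $R_G(Z)$ be the category of retractive $G$-spaces $Z\to Y\to Z$ in which $Y$ can be built from $Z$ by attaching finitely many cells $G/L\times D^n$. The morphisms are all $G$-maps over and under $Z$. The cofibrations are the finite relative $G$-cell complexes. The weak equivalences are the $G$-homotopy equivalences relative to $Z$, where the inverse and the homotopies need not respect the retractions. Equivalently, they are the maps that are weak equivalences on all fixed sets. For the trivial group we write $R(Z)$, so that $\bA(Z)=\bK R(Z)$.

A $G$-map $q\colon Z\to Z'$ induces an exact functor $q_!Y=Z'\cup_ZY$. If a $G$-map $p\colon Z'\to Z$ is a finite covering, not necessarily surjective, then $p_!$ has the right adjoint $p^*Y=Z'\times_ZY$. This is also exact: pulling back along $p$ preserves pushouts along cofibrations, turns a cell into finitely many cells, and on each fixed set is pullback along a covering. Since $p^*$ also preserves the pushout defining $q_!$, the Beck--Chevalley map $q'_!p'^*\to p^*q_!$ of any pullback square is an isomorphism.

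We now apply the universal property of spans. It says that a pseudofunctor $q\mapsto q_!$, having right adjoints $p^*$ with invertible Beck--Chevalley maps for a class of maps $p$ closed under composition and pullback, extends to spans by $(p,q)\mapsto q_!p^*$. The composition isomorphisms are given by the Beck--Chevalley maps, and equivalent pseudofunctors have equivalent extensions. See \cite[Theorem A.2]{Her}, or \cite[Theorems 5.2.1 and 5.3.7]{BDA} in dual form. Hence $R_G$ is a functor to $\Wald$ from the $(2,1)$-category of $G$-spaces and spans whose left leg is a finite covering.

\begin{defn}\label{AG}
For a $G$-space $X$, let $\bA_G(X)$ be the $G$-spectrum
\[ T\longmapsto\bK R_G(T\times X). \]
It is a functor of $X$: a span $T\leftarrow S\to U$ and a map $X\to X'$ act together through the span $T\times X\leftarrow S\times X\to U\times X'$.
\end{defn}

Taking the fiber over $eH$ gives an equivalence $R_G(G/H\times X)\simeq R_H(X)$, so $\bA_G(X)^H\simeq\bK R_H(X)$.

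\begin{prop}\label{same}
Under Lemma~\ref{modules}, this is the $G$-spectrum $\bA_G(X)$ of \cite{MM19}, formed from homotopy finite spaces as in \cite{MM22}.
\end{prop}

\begin{proof}
The construction in \cite[\S4]{MM19} assigns to $T$ the category of equivariant functors $F$ from $\mathcal EG\times T$ to retractive spaces over $X$. Here $\mathcal EG$ is the contractible groupoid on the set $G$, and $g$ acts on a retractive space by $(Y,i,r)\mapsto(Y,ig^{-1},gr)$. A span acts by restriction followed by the left adjoint of restriction, with the Beck--Chevalley maps as composition isomorphisms. This pseudofunctor is replaced by an equivalent strict $\cS$-module before $\bK$ is applied.

Send $F$ to the retractive space $\coprod_{t\in T}F(e,t)$ over $T\times X$, on which $g$ acts by
\[ F(e,t)=F(g,gt)\longrightarrow F(e,gt). \]
This turns restriction in $T$ into pullback. It is an equivalence onto retractive $G$-spaces over $T\times X$, because for $T=G/H$ it is the equivalence with retractive $H$-spaces of \cite[Proposition 3.1]{MM19}. The restriction functors determine their left adjoints, so we have an equivalence of pseudofunctors on $\Span$.

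It remains to compare Waldhausen structures. Malkiewich and Merling use the objects that are homotopy equivalent relative to the base to finite complexes, and the cofibrations having the fiberwise equivariant homotopy extension property. Their category and ours both include, compatibly with spans, into the category defined like theirs but without the word ``fiberwise.'' Approximation applies to both inclusions. Given $Y\to Y''$ with $Y$ in their category, factor it through its unreduced mapping cylinder. Given $Y\to Y''$ with $Y$ in ours, lift it up to homotopy along an equivalence $Y_0\to Y''$ with $Y_0$ finite. Then take the mapping cylinder of the lift relative to the base, with the retraction it inherits from $Y''$.
\end{proof}

\subsection{Simplices as retractive spaces}
Given a $G$-map $D\to Z$, write $\ang D$ for the retractive space $Z\sqcup D$. There are canonical identifications
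\begin{equation}\label{rules}
q_!\ang D=\ang D,\qquad p^*\ang D=\ang{p^*D},
\end{equation}
natural in $D$ and compatible with composition. For a space $Y$, let $\simp Y$ be the category whose objects are the singular simplices $\Delta^n\to Y$ and whose morphisms are the simplicial operators over $Y$. The last vertex map $|\simp Y|\to Y$ is a natural weak equivalence.

\begin{con}\label{eta}
Let $O$ be an orbit. A simplex of $\Map_G(O,X)$ is a $G$-map $O\times\Delta^n\to X$. Together with the projection to $O$, it makes $O\times\Delta^n$ a $G$-space over $O\times X$. We obtain a functor
\[ c_O\colon\simp\Map_G(O,X)\longrightarrow wR_G(O\times X),\qquad (O\times\Delta^n\to X)\longmapsto\ang{O\times\Delta^n}. \]
The pullback of $O\times\Delta^n$ along $O'\to O$ is $O'\times\Delta^n$, so by \eqref{rules} these functors are pseudonatural in $O$ and in $X$. The composites
\[ \Map_G(O,X)\simeq|\simp\Map_G(O,X)|\longrightarrow|wR_G(O\times X)|\longrightarrow\Omega^\infty\bA_G(X)(O) \]
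therefore form a natural map of $G$-spaces $X\to\Omega^\infty_G\bA_G(X)$. We define
\[ \eta\colon\Sigma^\infty_GX_+\longrightarrow\bA_G(X) \]
to be its adjoint, and $\bH_G(X)$ to be the fiber of $\eta$.
\end{con}

For the trivial group we denote this map by $u\colon\Sigma^\infty Y_+\to\bA(Y)$ and its fiber by $\bH(Y)$. It is the usual unit map $\Sigma^\infty Y_+\to Y_+\wedge\bA(*)\to\bA(Y)$. Indeed, $\Sigma^\infty(-)_+$ is left Kan extended from a point, so a natural map from it to the homotopy functor $\bA$ is determined up to homotopy by a class in $\pi_0\bA(*)$. For both maps that class is $[S^0]$.

\section{The fiber of the unit map}\label{sec:fiber}

Fix $H\le G$. For $K\le H$ with Weyl group $W=WK$, put
\[ P=EW\times X^K,\qquad B=P/W=X^K_{hW},\qquad C=(G/K\times P)/W, \]
where $W$ acts diagonally. Let $G$ act on $C$ through $G/K$, and trivially on $B$. We have a span of $G$-spaces
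\[ B\xleftarrow{\ \pi\ }C\xrightarrow{\ \varepsilon\ }G/H\times X,\qquad \varepsilon[gK,v,x]=(gH,gx), \]
in which $\pi$ is a covering with fiber $G/K$. Giving retractive spaces over $B$ the trivial action, we obtain an exact functor
\[ \sigma_K=\varepsilon_!\pi^*\colon R(B)\longrightarrow R_G(G/H\times X). \]
It is natural in $X$, because $\pi$ is pulled back from $BW$. We use the same name for the induced map $\bA(B)\to\bA_G(X)^H$, and let $\sigma$ be the sum of these maps over $(K)\le H$.

\begin{prop}\label{commutes}
There is a homotopy $\eta^H\circ\tau_K\simeq\sigma_K\circ u$, natural in $X$.
\end{prop}

\begin{proof}
We compare the adjoint maps $B\to\Omega^\infty\bA_G(X)^H$. The group $W$ acts freely on $\simp P$ with quotient $\simp B$, so $B\simeq|\simp P|_{hW}$. Call a functor
\[ F\colon\simp P\longrightarrow wR_G(G/H\times X) \]
\emph{invariant} if it is equipped with natural isomorphisms $F(a)\cong F(wa)$ compatible with multiplication in $W$. An invariant functor is a cocone on the $W$-category $\simp P$, so it induces a map $B\to\Omega^\infty\bA_G(X)^H$. An isomorphism of invariant functors induces a homotopy.

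The map $\tr$ is natural both for $\eta$ and for $|wR_G(-\times X)|\to\Omega^\infty\bA_G(X)$. Hence the adjoint of $\eta^H\tau_K$ is induced by
\[ F_1\colon\simp P\longrightarrow\simp X^K\xrightarrow{c_{G/K}}wR_G(G/K\times X)\xrightarrow{\ q_!\ }wR_G(G/H\times X). \]
By \eqref{rules}, for a simplex $a=(v,x)\colon\Delta^n\to EW\times X^K$ we have
\[ F_1(a)=\ang{G/K\times\Delta^n},\qquad\text{with retraction }(gK,t)\mapsto(gH,gx(t)), \]
and the isomorphism $F_1(a)\cong F_1(wa)$ is $w\times\id$ on $G/K\times\Delta^n$.

The adjoint of $\sigma_Ku$ is induced by
\[ F_2\colon\simp P\longrightarrow\simp B\longrightarrow wR(B)\xrightarrow{\ \sigma_K\ }wR_G(G/H\times X). \]
If $\bar a\colon\Delta^n\to B$ is the image of $a$, then \eqref{rules} gives $F_2(a)=\ang{\bar a^*C}$, with retraction given by $\varepsilon$. The isomorphism $F_2(a)\cong F_2(wa)$ is the identity.

The lift $a$ of $\bar a$ trivializes the covering $\bar a^*C\subseteq C\times\Delta^n$:
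\[ \varphi_a\colon G/K\times\Delta^n\xrightarrow{\ \cong\ }\bar a^*C,\qquad(gK,t)\longmapsto\big([gK,a(t)],t\big). \]
This $G$-homeomorphism lies over $G/H\times X$ and is natural in $a$. It satisfies $\varphi_{wa}\circ(w\times\id)=\varphi_a$ by the definition of $C$. So $\varphi$ is an isomorphism of invariant functors $F_1\cong F_2$. Its formula commutes with maps $X\to X'$, which gives naturality.
\end{proof}

\begin{prop}[Rognes, Badzioch--Dorabia\l a]\label{splitting}
The map $\sigma$ is an equivalence.
\end{prop}

\begin{proof}
Identify $R_G(G/H\times X)$ with $R_H(X)$, and let $R_H(X;K)$ be the subcategory of objects whose cells all have type $H/K$. List the subgroups $(K)\le H$ as $K_1,\dots,K_m$ with $|K_1|\ge\dots\ge|K_m|$. For $Y\in R_H(X)$, let $Y_i$ be the union of $X$ and the cells of types $H/K_1,\dots,H/K_i$. Equivariant maps and homotopies can only enlarge isotropy groups. So $Y_i$ is a subcomplex, and the functors $Y\mapsto Y_i$ filter the identity by cofibrations of exact functors. The quotient $Y\mapsto Y_i\cup_{Y_{i-1}}X$ takes values in $R_H(X;K_i)$. On $R_H(X;K_j)$ it is the identity if $j=i$ and zero otherwise. By additivity, these quotients give an inverse to
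\[ \bigvee_{(K)\le H}\bK R_H(X;K)\longrightarrow\bK R_H(X). \]

The functor $\sigma_K$ factors as
\[ R(B)\xrightarrow{\ \alpha\ }R_W(P;1)\xrightarrow{\ f_!\ }R_W(X^K;1)\xrightarrow{\ \beta\ }R_H(X;K), \]
where $\alpha$ is pullback along $P\to B$, $f\colon P\to X^K$ is the projection, and
\[ \beta(Y)=X\cup_{(H/K\times X^K)/W}(H/K\times Y)/W. \]
It suffices to see that each of the three functors induces an equivalence on $K$-theory.

By covering space theory, $\alpha$ is an equivalence of Waldhausen categories with inverse $Y\mapsto Y/W$. So is $\beta$, with inverse its right adjoint $Y\mapsto Y^K$. Indeed, these two functors exchange cells $W\times D^n$ and $H/K\times D^n$, so the unit and counit are isomorphisms by induction on cells, and both functors preserve homotopies relative to the base.

For $f_!$ we use approximation. On both sides the cells are free, so weak equivalences are detected on underlying spaces. As $f$ is an underlying equivalence, so is $Y\to f_!Y$, and therefore $f_!$ reflects weak equivalences. Now let $f_!Y\to Y''$ be a map. Using a mapping cylinder, we may assume it attaches finitely many free cells. Lifting their attaching maps up to homotopy, one at a time, we attach corresponding free cells to $Y$. This produces $Y\subseteq Y'$ and an equivariant extension $Y'\to Y''$ of $Y\to f_!Y$ that is still an underlying weak equivalence. The retraction $Y\to EW\times X^K$ extends to $Y'$: in the second coordinate through $Y''$, and in the first because the cells are free and $EW$ is contractible. Then $Y\to Y'$ is a cofibration and $f_!Y'\to Y''$ is a weak equivalence, as required.
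\end{proof}

The only geometric input is the nonequivariant theorem.

\begin{thm}[{\cite[Theorems 0.1 and 0.3]{WJR}}]\label{wjr}
For compact smooth manifolds $N$ there is a natural equivalence $\cH^\infty(N)\simeq\Omega^\infty\bH(N)$.
\end{thm}

The spaces $M^K_{hWK}$ are usually not compact. As in \cite{MM22}, $\cH^\infty$ of an infinite complex means the filtered homotopy colimit over its finite subcomplexes, thickened to compact manifolds; see \cite{GIMM1} for a functorial extension. In particular, for an increasing sequence of compact smooth manifolds, $\cH^\infty(\bigcup_nN_n)\simeq\hocolim_n\cH^\infty(N_n)$.

\begin{proof}[Proof of the Main Theorem]
Construction~\ref{eta} gives $\eta$. Lemma~\ref{tomdieck} and Propositions~\ref{commutes} and~\ref{splitting} give the square \eqref{square}. Taking vertical fibers, we get for every $G$-space $X$ a natural equivalence of spectra
\[ \bH_G(X)^H\simeq\prod_{(K)\le H}\bH(X^K_{hWK}). \]

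Now let $X=M$, and fix $K$. Take $EW=\bigcup_nV_n$, where $V_n$ is the Stiefel manifold of linear isometric embeddings $\mathbb R[W]\to\mathbb R^n$. Since $W$ acts freely on $V_n$, the space $B=M^K_{hW}$ is the increasing union of the compact smooth manifolds $N_n=(V_n\times M^K)/W$. An object of $R(B)$, a map of such objects relative to $B$, or a homotopy relative to $B$ is specified by finitely many maps out of compact spaces, and so is defined over some $N_n$. Thus $R(B)$ is equivalent as a Waldhausen category to the colimit of the $R(N_n)$. The $S_\bullet$ construction preserves this colimit, so $\bA(B)\simeq\hocolim_n\bA(N_n)$. Suspension spectra, fibers and $\Omega^\infty$ also commute with sequential homotopy colimits. By Theorem~\ref{wjr},
\[ \Omega^\infty\bH(B)\simeq\hocolim_n\Omega^\infty\bH(N_n)\simeq\hocolim_n\cH^\infty(N_n)\simeq\cH^\infty(M^K_{hWK}). \]
Taking the product over $(K)\le H$ finishes the proof.
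\end{proof}

\begin{rem}
By \cite[Theorem 1.1]{GIMM2}, the product obtained for $H=G$ is the space of equivariant $h$-cobordisms on $M$, stabilized by representation discs. That result and the proof above together give the equivariant stable parametrized $h$-cobordism theorem \cite[Theorem 1.3]{GIMM2}.
\end{rem}

\begin{thebibliography}{GIMM26}

\bibitem[BD17]{BD}
B.~Badzioch and W.~Dorabia\l a, \emph{Fixed points of the equivariant algebraic $K$-theory of spaces}, Proc. Amer. Math. Soc. \textbf{145} (2017). arXiv:1609.04654.

\bibitem[BDA20]{BDA}
P.~Balmer and I.~Dell'Ambrogio, \emph{Mackey 2-functors and Mackey 2-motives}, EMS Monographs in Mathematics, 2020. arXiv:1808.04902.

\bibitem[Bar17]{Bar}
C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017). arXiv:1404.0108.

\bibitem[BO20]{BO}
A.~M. Bohmann and A.~M. Osorno, \emph{A multiplicative comparison of Segal and Waldhausen $K$-theory}, Math. Z. \textbf{295} (2020).

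\bibitem[CMNN24]{CMNN}
D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024). arXiv:2011.08233.

\bibitem[GIMM23]{GIMM1}
T.~Goodwillie, K.~Igusa, C.~Malkiewich and M.~Merling, \emph{On the functoriality of the space of equivariant smooth $h$-cobordisms}, arXiv:2303.14892.

\bibitem[GIMM26]{GIMM2}
T.~Goodwillie, K.~Igusa, C.~Malkiewich and M.~Merling, \emph{The splitting of the stable space of equivariant $h$-cobordisms}, arXiv:2611.09557.

\bibitem[GM24]{GM}
B.~Guillou and J.~P. May, \emph{Models of $G$-spectra as presheaves of spectra}, Algebr. Geom. Topol. \textbf{24} (2024). arXiv:1110.3571.

\bibitem[Her00]{Her}
C.~Hermida, \emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

\bibitem[HR26]{HR}
K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

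\bibitem[MM19]{MM19}
C.~Malkiewich and M.~Merling, \emph{Equivariant $A$-theory}, Doc. Math. \textbf{24} (2019). arXiv:1609.03429.

\bibitem[MM22]{MM22}
C.~Malkiewich and M.~Merling, \emph{The equivariant parametrized $h$-cobordism theorem, the non-manifold part}, Adv. Math. \textbf{399} (2022). arXiv:2001.05563.

\bibitem[RS14]{RS}
G.~Raptis and W.~Steimle, \emph{On the map of B\"okstedt--Madsen from the cobordism category to $A$-theory}, Algebr. Geom. Topol. \textbf{14} (2014). arXiv:1110.3196.

\bibitem[Seg74]{Seg}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[Wal85]{Wal}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\bibitem[WJR13]{WJR}
F.~Waldhausen, B.~Jahren and J.~Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Annals of Mathematics Studies 186, Princeton University Press, 2013.

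\end{thebibliography}

\end{document}
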